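\documentclass[12pt]{article}
\usepackage{a4,amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{problem}{Problem}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\Alt}{\mathrm{Alt}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\red}[1]{\medskip\noindent\textbf{Reduction #1.} }
\begin{document}
\title{Forcing step graphons by graphs of almost linear order}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Graphons with $q$ steps are the limits of generalized quasirandom graphs with $q$ parts. Lov\'asz and S\'os proved that they are finitely forcible, and Grzesik, Kr\'al' and Pikhurko showed that the densities of graphs with at most $4q^2-q$ vertices suffice. We show that $q^{1+o(1)}$ vertices suffice. The exponent one is best possible. The main step is to prove that real $q\times q$ matrices are separated, up to a simultaneous permutation of rows and columns, by invariant polynomials of degree $q^{o(1)}$ in each variable.
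\end{abstract}

\section{Introduction}

A large dense graph is described in the limit by a graphon, and the graphon is determined by the densities of all finite graphs~\cite{Lov}. Sometimes finitely many densities are enough, and the graphon is then called finitely forcible. The oldest example comes from quasirandomness: by the theorem of Chung, Graham and Wilson~\cite{CGW}, the densities of $K_2$ and $C_4$ force a constant graphon.

Lov\'asz and S\'os~\cite{LS} extended this to graphons with $q$ steps, known in statistics as stochastic block models. Their proof uses graphs with at most $(10q)^q+q$ vertices. Lov\'asz~\cite[Theorem 5.33]{Lov} lowered this number to $4(2q+3)^8$, and Grzesik, Kr\'al' and Pikhurko~\cite{GKP} to $4q^2-q$. Linear bounds were obtained under the additional assumption that distinct parts have distinct degrees: $8q-4$ by Spencer~\cite{Spe}, and $2q+1$ in~\cite{GKP}.

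We determine the exponent in the general case. Theorem~\ref{thm-main} asserts that every kernel with $q$ steps is forced by graphs with at most
\[q\cdot 2^{O((\log q)^{5/6}\log\log q)}=q^{1+o(1)}\]
vertices. There is no assumption on the sizes of the parts or on the densities between them. On the other hand, $q-1$ vertices do not always suffice (Proposition~\ref{prop-lower}).

As in~\cite{GKP}, we force several vertices to lie in the same part, which allows us to simulate parallel edges. In Section~\ref{sect-step}, we use this to evaluate any invariant polynomial of the weighted graph of parts that has degree $d$ in each variable, on $O(dq\log q)$ vertices. The problem thus becomes one of separating weighted graphs by invariants. The total degree of such invariants was studied by Thi\'ery~\cite{Thi} and by Hordan, Derksen, Petrache and Dym~\cite{HDPD}, who sum an indicator polynomial over the symmetric group. We use the same summation, but we must control the degree in each variable (Theorem~\ref{thm-sep}).

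We construct the indicator as a product of polynomials, each of which confines the ordering of the vertices to a coset of a smaller group. The degree spent on a variable is paid for by the shrinking of its orbit. The obstacle is a large symmetric group that permutes pieces with distinct real labels, since no polynomial of low degree can fix the order of these pieces. For the alternating group, this obstacle cannot be overcome. In Section~\ref{sect-groups}, we show that the groups which we meet contain enough transpositions to avoid it. In Sections~\ref{sect-pin} and~\ref{sect-table}, we show that it is enough to identify few of the pieces.

Our treatment of permutation groups owes much to the work of Luks~\cite{Luk} and Babai~\cite{Bab} on graph isomorphism. It depends on the classification of finite simple groups through the results quoted in Subsection~\ref{subs-groups}.

\section{Notation}

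In this section, we fix the terminology and collect the results on permutation groups that we need. All logarithms are binary.

\subsection{Kernels and arrays}

A \emph{kernel} is a bounded symmetric measurable function $W:[0,1]^2\to\RR$. It is a \emph{graphon} if its values lie in $[0,1]$. The \emph{density} of a simple graph $F$ in $W$ is $\int\prod_{uv\in E(F)}W(x_u,x_v)\,dx$. A kernel has \emph{$q$ steps} if $q$ is the least number of measurable parts of $[0,1]$ such that the kernel is almost everywhere constant on each product of two parts. A set of graphs \emph{forces} $W$ if every kernel with the same densities of these graphs has the same densities of all graphs.

Let $X$ be a set of $q$ \emph{vertices}. The elements of $X^2$ are \emph{entries}, and an \emph{array} on $E\subseteq X^2$ is a function $v:E\to\RR$. Permutations of $X$ act on arrays by $(gv)(ge)=v(e)$. Throughout the paper, the \emph{degree} of a polynomial is its largest degree in a single variable.

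We assume that $q$ is large, and set
\[\ell=\log q,\qquad \kappa=2\lceil 2^{\ell^{1/3}}\rceil,\qquad t=\lceil 3\ell^{2/3}\rceil,\qquad K=\lceil2^{\ell^{5/6}}\rceil,\qquad h_0=\kappa\ell^2.\]
A quantity is \emph{moderate} if it is $2^{O(\ell^{2/3}\log\ell)}$ with an absolute implied constant. So $\kappa$ and $t^t$ are moderate, and $K$ exceeds every moderate quantity. An index is \emph{small} if it is at most $2^{\ell^3}$.

\subsection{Permutation groups}
\label{subs-groups}

We write $G_\omega$ for the stabilizer of $\omega$, and $G_{(S)}$ for the pointwise stabilizer of a set $S$. A group acts \emph{fully} on a set if it induces the alternating or the symmetric group on it. An action is \emph{tame} if the induced group has no section $A_\kappa$, where a section is a quotient of a subgroup. An action on $k$ points is \emph{broken} if the induced group has no section $A_m$ with $m\ge0.9k$. We use the following results.

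\begin{itemize}
\item[(G1)] (Mar\'oti~\cite{Mar}) A primitive group of degree $n$ is a Mathieu group, or has order less than $n^{1+\log n}$, or lies between $A_m^r$ and $S_m\wr S_r$ in the product action on $r$-tuples of $s$-subsets, with $n=\binom ms^r$.
\item[(G2)] (\cite[Theorem 5.2A]{DM}) Let $k=|\Gamma|$ be large and $r\le k/4$. A subgroup of $\Alt(\Gamma)$ of index less than $\binom kr$ stabilizes a set $T$ with $|T|<r$ and contains $\Alt(\Gamma\setminus T)$.
\item[(G3)] (Babai's Unaffected Stabilizers Theorem~\cite{Bab}, in the transitive case) Suppose that a homomorphism maps both a finite group and its subgroup $N$ of index $n$ onto $A_k$, where $k>\max\{8,2+\log n\}$. Then it maps the normal core of $N$ onto $A_k$.
\item[(G4)] (Wielandt~\cite{Wie}) If a finite group is mapped onto a non-abelian simple group, then there is a smallest subnormal subgroup that is mapped onto it. This subgroup has a unique maximal normal subgroup.
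\item[(G5)] (see~\cite{DM}) Every $6$-transitive action is full. A subdirect product of non-abelian simple groups is the direct product of diagonal subgroups, called \emph{strips}, on disjoint sets of coordinates.
\end{itemize}

A permutation group of degree $n$ preserves a forest of depth at most $\log n$ whose leaves are the points, such that the stabilizer of each node acts primitively on its children. We call these primitive groups \emph{local groups}. Every simple section is a section of a local group, and every composition factor is a composition factor of a normal subgroup of a local group. So (G1) has the following consequences for $n\le2^{\ell^3}$.
\begin{itemize}
\item A group with no composition factor $A_m$, $m\ge\kappa$, is tame.
\item A tame primitive group of degree at most $q^4$ has order at most $2^{h_0}$.
\item If $n\ge\kappa/2$, then a group with a section $A_m$, $m\ge0.9n$, acts fully on an orbit of size at least $m$.
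\end{itemize}

\section{Large alternating factors}
\label{sect-groups}

In this section, $G$ is a subgroup of $\Sym(X)$. We describe how its large alternating composition factors act, and we bound how often they can change along a chain of subgroups.

\subsection{Atoms and supports}

A \emph{giant} of $G$ is a subnormal subgroup $C$ that has a unique maximal normal subgroup, with quotient $A_k$ for some $k\ge\kappa$. Fix a composition series $(G_i)$ of $G$. By (G4), the giants correspond bijectively to the factors $G_{i-1}/G_i\cong A_k$ with $k\ge\kappa$, and the giant of such a factor is normal in $G_{i-1}$.

The $k$ preimages in $C$ of the point stabilizers of $A_k$ are the \emph{atoms} of $C$, and they form its \emph{cluster}. Distinct clusters are regarded as disjoint, and $\Gamma(\alpha)$ is the cluster of an atom $\alpha$. The group $G$ acts on atoms and clusters by conjugation. The giant $C$ acts on its cluster $\Gamma$ as $\Alt(\Gamma)$, and $G_i$ acts on $\Gamma$ trivially, since $[G_i,C]\le G_i\cap C$.

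For $T\subseteq\Gamma$ with $|T|\le2\ell^3$, let $C_T$ be the smallest subnormal subgroup of $C_{(T)}$ that induces $\Alt(\Gamma\setminus T)$. If $T\subseteq T'$, then $C_{T'}\le C_T$.

Let $N\le G$ have small index. By (G2), there is a smallest $T$ such that the group induced by $N\cap C$ contains $\Alt(\Gamma\setminus T)$. By (G3) applied to $C_{(T)}$, we have $C_T\le N$. We write $C_N$ for $C_T$. The \emph{support} $T(N)$ is the union of these sets $T$ over all giants.

\begin{lemma}
\label{lm-support}
Let $N$ and $N'$ have small index in $G$.
\begin{itemize}
\item[(i)] The group $N$ stabilizes $T(N)$, and $\prod_\Gamma\binom{|\Gamma|}{|T(N)\cap\Gamma|}\le[G:N]$. If $N\cap N'$ has small index, then $T(N\cap N')=T(N)\cup T(N')$.
\item[(ii)] The giants of $N$ are the groups $C_N$ with $|\Gamma\setminus T(N)|\ge\kappa$.
\item[(iii)] Let $N'\le N$, and consider the action of $N$ on $N/N'$. If $T(N')=T(N)$, then the action is tame. If it has no section $A_{\kappa/2}$, then $T(N')=T(N)$. If it is full and $T(N')\ne T(N)$, then $T(N')\setminus T(N)$ is a single atom $\alpha$, and $N$ stabilizes $\Gamma(\alpha)$ and acts on $N/N'$ as on $\Gamma(\alpha)\setminus T(N)$.
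\end{itemize}
\end{lemma}

\begin{proof}
The support is defined equivariantly, and $T(N)\cap\Gamma$ is the smallest $T$ with $C_T\le N$. This gives the first and the last claim in (i).

Intersect the composition series of $G$ with $N$. The factor that belongs to $C$ is replaced by a group between $\Alt(\Gamma\setminus T(N))$ and the stabilizer of $T(N)\cap\Gamma$, and the remaining factors have no section $A_\kappa$. Since $C_N$ is normal in $N\cap C$, this proves the inequality and (ii). It also shows that the groups $C_N$ are distinct.

In (iii), the support grows inside $\Gamma$ exactly when $C_N$ acts non-trivially on $N/N'$. If it does not grow at all, then every giant of $N$ acts trivially, and the action is tame. A non-trivial action of $C_N$ gives a section $A_{\kappa/2}$. If the action of $N$ is full, then a group $C_N$ acting non-trivially induces the alternating group. By (G4), there is only one such group, so it is normal in $N$.
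\end{proof}

An \emph{object} is a tuple of at most $3t$ vertices, entries, atoms and clusters. We write $T(\omega)=T(G_\omega)$ and say that $\omega$ \emph{touches} the atoms in $T(\omega)$ and the sets containing them. By Lemma~\ref{lm-support}, an entry touches the atoms touched by its two vertices, and there are at most $t$ of them. The lemma also gives
\[\alpha\in T(\omega)\ \Rightarrow\ T(\alpha)\subseteq T(\omega),\qquad T(\alpha)=T(\Gamma(\alpha))\,\dot\cup\,\{\alpha\}.\]
So the relation $\alpha\in T(\beta)$ is a partial order $\alpha\le\beta$, and supports are ideals (down-closed sets). An \emph{object of an entry} $e$ is a tuple of distinct elements taken from $e$, the atoms in $T(e)$ and their clusters. Their number is moderate. An ideal in $T(e)$ is identified with a tuple listing it.

Every atom $\alpha$ is touched by a vertex $x$. If $x'$ is a random $G_\alpha$-translate of $x$, then $T(x)\cap T(x')=T(\alpha)$ with positive probability, and so $G_{x,x'}\le G_\alpha$. Let $U$ be a subset of a cluster $\Gamma$ that is disjoint from $T(\alpha)$ and satisfies $|U|\le|\Gamma|/10t$. A random element of $C_{T(\alpha)\cap\Gamma}$ moves $x$ and $x'$ to vertices that do not touch $U$ with positive probability. Call $g\in G_\Gamma$ \emph{local at $U$} if it fixes all vertices that do not touch $U$. We have shown that
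\begin{equation}
\text{an element local at $U$ fixes each atom whose support avoids $U$.}\label{eq-local}
\end{equation}

\subsection{Lifting transpositions}

The group $G$ is \emph{closed} if it contains every map $X\to X$ that agrees with an element of $G$ on each set of $R=12t$ vertices. For example, $\Sym(X)$ is closed. Since atoms are determined by pairs of vertices, the stabilizer in a closed group of any colouring of pairs of objects is closed.

The next lemma is related to Liebeck's theorem~\cite{Lie} that small graphs do not have large alternating automorphism groups. Its proof is a non-abelian analogue of regularity bounds for FI-modules~\cite{CE}.

\begin{lemma}
\label{lm-lift}
Let $\Gamma$ be a cluster of a closed group $G$.
\begin{itemize}
\item[(i)] Any two atoms $a,b\in\Gamma$ are swapped by an element local at $\{a,b\}$.
\item[(ii)] Let $g$ fix $a\in\Gamma$ and be local at a set of at most seven atoms. Then some element local at $\{a\}$ agrees with $g$ on all vertices $x$ with $T(x)\cap\Gamma\subseteq\{a\}$.
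\end{itemize}
\end{lemma}

\begin{proof}
For $S\subseteq\Gamma$, let $X_S$ consist of $S$ and the vertices $x$ with $T(x)\cap\Gamma\subseteq S$. A map on $X_S$ is a \emph{partial automorphism} if it agrees with an element of $G_\Gamma$ on each set of $R(t+1)$ points. Such a map $\psi$ is a bijection from $X_{S'}$ to $X_{\psi(S')}$ for each $S'\subseteq S$. A partial automorphism on $X_\Gamma$ is an element of $G$.

Let $B\subseteq\Gamma$ with $1\le|B|\le t+1$, let $S\subseteq\Gamma\setminus B$, and set $m=Rt(t+1)+2(t+1-|B|)$. Let $\varphi$ be a map defined on all of $X_{S\cup B}$ except the vertices whose support contains $B$. A \emph{section} over $S'\subseteq S$ is a partial automorphism on $X_{S'\cup B}$ that agrees with $\varphi$.

We claim the following. If there are sections over all sets of size at most $m$, then every section over a set of size at least $m-1$ extends to a section over $S$. We use downward induction on $|B|$. If $|B|=t+1$, then $\varphi$ is defined everywhere and is itself a section.

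Otherwise, let $\psi$ be a section over $S_0$ with $|S_0|\ge m-1$, and let $c\in S\setminus S_0$. It is enough to extend $\psi$ to $S_0\cup\{c\}$. We apply induction to $B\cup\{c\}$, the set $S_0$ and the map $\psi\cup\varphi$. So we need a section for these data over each $S'\subseteq S_0$ with $|S'|\le m-2$.

Choose $c'\in S_0\setminus S'$ and a section $\sigma$ for $\varphi$ over $S'\cup\{c,c'\}$. The partial automorphism $u=\sigma^{-1}\psi$ of $X_{S'\cup\{c'\}\cup B}$ fixes all atoms and all vertices whose support does not contain $B$. Some $\gamma\in C_{S'\cup B}$ maps $c'$ to $c$, and it fixes $X_{S'\cup B}$ pointwise. Then $\sigma\gamma u\gamma^{-1}$ is defined on $X_{S'\cup\{c\}\cup B}$ and agrees with both $\psi$ and $\varphi$. This proves the claim.

For (i), first take $B=\{a\}$ and $S=\Gamma\setminus\{a,b\}$, and let $\varphi$ be the identity on $X_S$ with $\varphi(a)=b$. The groups $C_{S'}$ provide sections over small sets $S'$, so we get a section $\psi$ on $X_{\Gamma\setminus\{b\}}$. Next take $B=\{b\}$ and $S=\Gamma\setminus\{b\}$, and let $\varphi$ extend $\psi$ by $\varphi(b)=a$. A section over a small set $S'$ is $\gamma'\psi\gamma$, where $\gamma\in C_{S'}$ maps $b$ to some $c\notin S'\cup\{a,b\}$, and $\gamma'\in C_{\psi(S')}$ maps $c$ to $a$. A section over $S$ is the required element.

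For (ii), take $B=\{a\}$ and $S=\Gamma\setminus\{a\}$, and let $\varphi$ be the identity. The element $g$ is a section over all but seven atoms, and we extend it.
\end{proof}

\subsection{Progress}

Let $G'\le G$. The \emph{progress} $\pi(e)$ of an entry $e$ is the largest $x\in[0,1]$ such that one of the following holds, where objects are taken with respect to $G$.
\begin{itemize}
\item[(P1)] Some object $\omega$ of $e$ satisfies $|G'\omega|\le(1-x)|G\omega|$.
\item[(P2)] For some object $\omega$ of $e$, the action of $G'_\omega$ on one of the clusters listed in $\omega$ is broken.
\item[(P3)] Some objects $\omega,\omega'$ of $e$ satisfy $T(\omega')\subseteq T(\omega)$ and $|G'_\omega\omega'|<|G_\omega\omega'|$.
\end{itemize}
In particular, (P2) and (P3) give progress one.

\begin{lemma}
\label{lm-progress}
Along any descending sequence of subgroups of $\Sym(X)$, the total progress of an entry $e$ is moderate.
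\end{lemma}

\begin{proof}
We maintain a chain $G=N_0\ge\dots\ge N_s$ with $N_s\le G_e$, where $G$ is the current group. Its \emph{links} are the actions of $N_{i-1}$ on $N_{i-1}/N_i$. Each link will either be \emph{natural}, which means full of degree $k\ge\kappa/2$, or have no section $A_{\kappa/2}$. A natural link has weight $\log k-10\log\ell$, and the others have weight zero.

A link of degree $n$ that is of neither kind can be refined as follows. We split it into primitive links and treat these in order. By (G1), a primitive link of neither kind is a product action on $r$-tuples of $s'$-subsets of an $m$-set. We replace it by the link that stabilizes the $r$ factors, followed by the $rs'$ links that fix the points of the subsets one by one. We intersect the rest of the chain with the resulting group. This multiplies the index by at most $(rs')!$, where $2\le rs'\le2\ell$, and the old degree is at least $(m/s')^{rs'}$. It follows that the new weight, plus the logarithm of the additional index, is at most $\log n-10\log\ell-1$.

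We start by refining $G\ge G_e$. Whenever the group shrinks, we intersect the chain with the new group and refine the links in order where necessary. The weight starts below $2\ell$ and never increases, and it drops by at least one whenever a link stops being natural. Hence $[G:N_s]\le q^4$, and $O(\ell^2)$ links are ever created.

Call the passage from $G$ to $G'$ \emph{special} if, after intersecting the chain with $G'$,
\begin{itemize}
\item a link stops being natural,
\item the index of $N_s$ drops by at least $1\%$, or
\item the degree drops for a link that is not natural or has degree less than $2\kappa$.
\end{itemize}
When the degree of a tame link drops, so does the order of one of the local groups above its base point. This happens at most $4\ell h_0$ times for each link. So the number of special passages is moderate, and we consider only the other ones.

By Lemma~\ref{lm-support}(iii), each link adds at most one atom to the support. So $N_s$ fixes $T(N_s)$ pointwise, and it fixes all objects of $e$. If (P1) holds, then the index of $N_s$ drops by the factor $1-x$ or more, and the weight drops by at least $x$. These values $x$ sum to $O(\ell)$.

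Each $\alpha\in T(N_s)$ is added by a natural link, which is the action on all but at most $\ell^3$ atoms of $\Gamma(\alpha)$. Hence $G'_{\Gamma(\alpha)}$ acts fully on the orbit of $\alpha$, and this orbit has size at least $0.98|\Gamma(\alpha)|$. Together with (G2), this excludes (P2).

Suppose that (P3) holds. The groups $G_\omega$ and $G'_\omega$ induce the same group on $T(\omega)$, since otherwise the index of $N_s$ would be halved. We may thus assume that $\omega$ lists the atoms of $T(\omega)$. Form a second chain from $G$ to $N_s$. List $T(N_s)$ in a linear extension that starts with $T(\omega)$. For each atom in turn, stabilize its cluster and then the atom. After the atoms of $T(\omega)$, also stabilize $\omega$ and then $\omega'$.

Call a link \emph{large} if it is full of degree at least $\kappa$. By Lemma~\ref{lm-support}, the previous paragraph and (G2), every link of either chain is large or tame, both for $G$ and for $G'$. In any such chain for $G$, Lemma~\ref{lm-support} shows that the degrees of the large links are the numbers $|\Gamma|-i\ge\kappa$ with $0\le i<|T(N_s)\cap\Gamma|$. The analogous statement holds for $G'$. So the two chains have the same multiset of large degrees, both before and after the passage.

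In the first chain, the number of large links and the product of the other degrees do not change. The same is thus true of the second chain, so none of its tame links shrinks. This contradicts (P3).
\end{proof}

\section{Pinning}
\label{sect-pin}

In this section and the next, we prove the following proposition. Let $\LL$ be a finite $G$-invariant set of arrays. A polynomial $p$ \emph{pins} a subgroup $N$ of $G$ if $p$ is non-zero somewhere on $\LL$, and
\[\{g\in G:p(gv)\ne0\}=N\quad\text{for every $v\in\LL$ with $p(v)\neq0$.}\]
If these sets are only contained in $N$, then $\sum_{g\in N}p(gv)^2$ pins $N$. We call this \emph{symmetrizing} $p$ over $N$.

Let $j_0=\lceil2\ell/\log K\rceil$. Set $D_{-1}=0$ and $D_j=\mu(D_{j-1}+K)$, where $\mu$ is a sufficiently large moderate number.

\begin{proposition}
\label{prop-main}
Let $0\le j\le j_0$, let $G$ be closed, and let $E$ be a union of orbits of entries, each of size at most $K^j$. Let $\LL$ be a union of at most $q^{2(j_0-j)+1}$ orbits of arrays on $E$, all with the same multiset of values. Let $P\subseteq X$ be invariant, and let $H=G_{(P)}$. Then one of the following holds.
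\begin{itemize}
\item[(A)] Every $H$-invariant function on $\LL$ is a polynomial of degree at most $D_j$.
\item[(B)] There are subgroups $G'\le G^*\le G$ and a cluster $\Gamma^*$ of $G^*$ that is touched, with respect to $G^*$, by an entry of $E$ and by a vertex of $P$. A polynomial of degree at most $D_j$ pins $HG'$, and $G'_{\Gamma^*}$ is intransitive on $\Gamma^*$. Moreover, $G^*$ contains the stabilizer $S$ of some array of $\LL$, and the orbits of $S_{\Gamma^*}$ on $\Gamma^*$ have size at most $|\Gamma^*|/2$.
\end{itemize}
\end{proposition}

We use induction on $j$. It is enough to prove the statement with (A) replaced by
\begin{itemize}
\item[(A$'$)] some polynomial of degree at most $D_j$ is non-zero on exactly one $H$-orbit in $\LL$, and is constant there.
\end{itemize}
Indeed, let $\LL^0$ be the union of those $G$-orbits for which every $H$-invariant function supported on the orbit is a polynomial of degree at most $D_j$ on $\LL$. If $\LL^0\neq\LL$, apply the weaker statement to $\LL\setminus\LL^0$. The polynomial that we construct is $H$-invariant, so we can correct it to vanish on $\LL^0$. In case (A$'$), its translates would add another orbit to $\LL^0$. Hence (B) holds.

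\subsection{Reductions}

Denote the given data by $G_0$, $E_0$, $\LL_0$, and keep $P$ and $H$ fixed. A \emph{state} consists of a closed group $G\le G_0$, an invariant set $E\subseteq E_0$ of \emph{active} entries, and a non-empty set $\LL\subseteq\LL_0$. We require that the arrays of $\LL$ agree outside $E$, and that $\{g\in G_0:gv\in\LL\}=G$ for each $v\in\LL$. Atoms and supports always refer to the current group.

A \emph{reduction} passes to a different state with $G'\le G$, $E'\subseteq E$ and $\LL'\subseteq\LL$. It comes with a polynomial $p$ in the entries of $E$ that is non-zero on $\LL'$. Each $v\in\LL$ with $p(v)\ne0$ must be mapped into $\LL'$ by an element of $G\cap H$ that fixes the entries of $E'$.

The polynomial may be random, but the new state does not depend on the random choices. Let $M$ be a suitable moderate multiple of $D_{j-1}+K$. We require that the degree of $p$ is at most $M$. Unless the number of orbits in $\LL$ drops by a constant factor, we also require that
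\begin{equation}
\text{the expected degree of $p$ in each $e\in E'$ is at most $M\pi(e)$.}\label{eq-cost}
\end{equation}

Consider any sequence of reductions, with independent random choices. By Lemma~\ref{lm-progress}, the product of their polynomials has expected degree at most a moderate multiple of $M$ in each entry. By the Chernoff bound, some choice achieves such a bound in all entries at once. The product is non-zero on the final set $\LL$ and vanishes outside $H\LL$. We symmetrize it over $H$. If no entry is active at the end, then $\LL$ is a single array and we get (A$'$). If we stop earlier, the polynomial pins $HG$ in $G_0$.

It remains to show that a state with an active entry either admits a reduction or leads to (B). We describe ten reductions. At each point of the text, we assume that none of the earlier ones is available.

Most reductions are obtained locally. The \emph{star} of an object $\omega$ is the set of active entries of which $\omega$ is an object. A polynomial \emph{at $\omega$} is a polynomial in the entries of its star. Suppose that such a polynomial $p$ pins a subgroup $N$ of $G_\omega$. For $v\in\LL$, set
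\[\Sigma(v)=\{gN\in G/N:p(g^{-1}v)\ne0\}.\]
This set contains at most one coset for each translate of $\omega$. Choose $v_1$ with $|\Sigma(v_1)|$ largest. The product of the translates of $p$ indexed by $\Sigma(v_1)$ is non-zero at $v$ if and only if $\Sigma(v)=\Sigma(v_1)$. So it pins the stabilizer $G'$ of $\Sigma(v_1)$, and we let $\LL'$ be the set where it is non-zero. The group $G'$ is closed if $N$ is the stabilizer in $G_\omega$ of a colouring of objects.

If $gN\in\Sigma(v_1)$, then $G'_{g\omega}\le gNg^{-1}$. Each entry lies in moderately many translates of the star. Hence, to verify (\ref{eq-cost}), it is enough to compare the degrees of $p$ with the progress guaranteed by $G'_\omega\le N$.

The \emph{density} of a property of arrays is its probability when we choose a uniformly random orbit in $\LL$ and then a uniformly random array in it.

\red{1} Let $p$ be a polynomial at $\omega$ whose degree is at most a suitable moderate multiple of $D_{j-1}+1$. Suppose that the property that $p$ does not vanish on $G_\omega v$ has density in $(0,0.999]$. Symmetrize $p$ over $G_\omega$, and apply the local construction with $N=G_\omega$. If $\Sigma(v_1)$ contains at most the proportion $0.9995$ of the translates of $\omega$, then (P1) gives (\ref{eq-cost}). Otherwise, the number of orbits in $\LL$ drops by a constant factor.

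\medskip
We may therefore assume that
\begin{equation}
\text{every such non-vanishing property has density $0$ or more than $0.999$.}\label{eq-sat}
\end{equation}

\subsection{Labels}

For a tuple $\tau$ of distinct atoms with non-empty star, we define its \emph{label} in an array recursively. It consists of the multiset of values in the star, and the multiset of labels of the tuples $(\tau,\alpha)$ with non-empty star. Each value or label is tagged by the orbit of the pair formed by $\tau$ and the entry or the longer tuple.

The labels occurring in $\LL$ are separated by a polynomial $\phi_\tau$ at $\tau$. To obtain it, multiply the factors $\theta-v(e)$ and $\theta-\phi_{(\tau,\alpha)}$, with one generic constant $\theta$ for each tag. Its degree is moderate, since an entry touches at most $t$ atoms. We identify a label with the value of $\phi_\tau$. By (\ref{eq-sat}), if the label of $\tau$ is not constant on $\LL$, then each of its values has density less than $0.001$.

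The \emph{location} of a value or a label in a set is the subset on which it occurs. Suppose that the multiset of labels on a set $Z$ of tuples is constant on $\LL$. Then the indicator that the location of $a$ is $Z'$ is a multiple of
\begin{equation}
\prod_{\tau\in Z\setminus Z'}(\phi_\tau-a),\label{eq-loc}
\end{equation}
provided that $Z'$ has the right size. So every function of the location of $a$ is a polynomial of moderate degree. The same holds for values on a set of entries.

\begin{lemma}
\label{lm-const}
Let $\omega$ be the empty tuple or a cluster, and suppose that the multiset of values in its star is constant on $\LL$. Then the multiset of values is constant on each $G_\omega$-orbit of entries in the star. The multiset of labels is constant on each $G_\omega$-orbit of tuples whose stars are non-empty and lie in the star of $\omega$.
\end{lemma}

\begin{proof}
By (\ref{eq-sat}), every $G_\omega$-invariant polynomial at $\omega$ that is a function of the locations of $O(\ell^2)$ values and labels, in sets on which the multisets are constant, is itself constant. Otherwise, the indicator of one of its values would have density at most $1/2$. This proves the statement for entries.

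For tuples, we use downward induction on the length. Consider the labels whose multiplicity in the given orbit is not constant, and suppose that there is one. There are $2^{O(\ell^2)}$ of them, and any two differ in the multiplicity of some tagged value or label. By repeated halving, we find $O(\ell^2)$ conditions on these multiplicities that are satisfied by exactly one of them. The number of tuples satisfying the conditions is then a non-constant invariant function of $O(\ell^2)$ locations, a contradiction.
\end{proof}

\subsection{Leading atoms}

Let $e$ be an active entry and $\omega$ an object of $e$. The \emph{cell} of $\omega$ is the orbit $G_\omega e$, and its \emph{content} is the multiset of values on it. Contents of a cell are separated by the multilinear polynomial $\psi=\prod(\theta-v(e'))$ for a generic $\theta$. The object $\omega$ is \emph{balanced} (for $e$) if its content is constant on $\LL$.

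If $G_{\omega'}\le G_\omega$, then the $G_\omega$-translates of the cell of $\omega'$ cover the cell of $\omega$ uniformly. So $\omega$ is balanced whenever $\omega'$ is. The empty tuple is balanced by Lemma~\ref{lm-const}.

\red{2} Suppose that $\omega$ is balanced, and that an extension $\omega'$ of $\omega$ with the same support is not. In some array, some value has different multiplicities in two $G_\omega$-translates of the cell of $\omega'$. Pin the stabilizer of its location in the cell of $\omega$ by (\ref{eq-loc}). All entries of this cell satisfy (P3).

\medskip
From now on, balancedness depends only on the support, and it passes to smaller supports.

\red{3} If $T(e)$ is balanced, then all arrays of $\LL$ agree on the orbit of $e$. Remove this orbit from $E$.

\medskip
Let $B\subseteq T(e)$ be an ideal and $y$ a maximal atom of $B$. The object $(B\setminus\{y\},\Gamma(y))$ is a \emph{line}. The translates of the cell of $B$ by the stabilizer of the line are indexed by $\Delta=\Gamma(y)\setminus(B\setminus\{y\})$. Let $\nu(v)$ be the largest number of disjoint pairs of these cells with different contents, and let $\nu$ be its maximum over $\LL$. We say that $B$ is \emph{flat in $y$} if $\nu=0$.

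\red{4} Suppose that $0<\nu\le|\Delta|/5$. In an array attaining $\nu$, all cells except those in a set $Z$ of size $\nu$ have the same content. Assign to each $z\in Z$ two random partners $z',z''\in\Delta\setminus Z$, all distinct, and take
\[p=\prod_{z\in Z}(\psi_z-\psi_{z'})(\psi_z-\psi_{z''}).\]
Every array has at most $\nu$ exceptional cells. If $p\neq0$, then each triple contains exactly one of them, and it must be $z$. So $p$ pins the stabilizer of $Z$. The cells in $Z$ satisfy (P1) with $x=0.8$. The others satisfy (P1) with $x=\nu/|\Delta|$, and are used with probability at most $3\nu/|\Delta|$.

\medskip
Call a line \emph{rich} in $v$ if $\nu(v)>|\Delta|/5$. In a rich line, no content occurs in $0.8|\Delta|$ cells. Richness is the non-vanishing of a sum of squares of moderate degree. So if $B$ is not flat in $y$, then richness has density more than $0.999$.

\red{5} Suppose that $B$ has distinct maximal atoms $y_1$ and $y_2$, that it is flat in neither, and that $B\setminus\{y_1,y_2\}$ is balanced. Let $\omega=(B\setminus\{y_1,y_2\},\Gamma(y_1),\Gamma(y_2))$. The $G_\omega$-translates of the cell of $B$ form a matrix, which has no diagonal if the two clusters coincide. Its rows and columns are lines. Fix an array $v_0$ in which $99\%$ of the rows and of the columns are rich.

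We build a polynomial $p$ at $\omega$ with $p(v_0)\ne0$, which pins a subgroup $N$. We start with $p=1$, and we stop as soon as $N$ is broken on one of the two clusters. Until then, $N$ acts fully on an orbit $\Delta_1$ of rows and on an orbit $\Delta_2$ of columns, each of proportion at least $0.9$.

Let $Z$ be an $N$-invariant subset of the cell of $\omega$, and let $a$ be a value. The multiplicity of $a$ in $Z$ is the same in all arrays with $p\ne0$. To see this, note that the conditions ``at most $c$ copies of $a$ in $Z$'' and ``more than $c$ copies of $a$ in $Z$'' both depend only on the location of $a$ in the balanced cell of $\omega$. The products of their indicators with $p$ cannot both be non-zero on one $G_\omega$-orbit, so by (\ref{eq-sat}) one of them vanishes on $\LL$. Consequently, we can pin the location of $a$ in $Z$ by a multilinear factor involving only $Z$.

We proceed in rounds. A round starts with an $N$-invariant set $U$ of rows that contains a rich row, or similarly of columns. Initially, $U$ is the set of all rows. Let $Z$ be the union of the cells in $U$. Colour each of these cells by the multiplicities of the values pinned in this round.

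By (G2), all but $\ell$ cells of the rich row in the columns of $\Delta_2$ have the same colour. The rich columns of $\Delta_2$ have proportion at least $0.89$. So two of them meet the rich row in cells of the majority colour but with different contents. We pin the location in $Z$ of a value that distinguishes these cells. This makes the majority colour class smaller. Hence, after at most $\ell+1$ values, a rich column leaves $\Delta_2$. The columns that left $\Delta_2$ in this round form the set $U$ for the next round.

Each row and each column lies in $U$ at most twice, so $p$ has moderate degree. At the end, all entries in the cell of $\omega$ satisfy (P2).

\medskip
Consider a minimal unbalanced ideal $B\subseteq T(e)$. If it had two maximal atoms, it would be flat in one of them. Its content would then be proportional to that of a line, which is balanced. So $B=T(\lambda)$ for an atom $\lambda$.

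\red{6} Suppose that $T(e)$ contains another atom $\alpha$ of $\Gamma=\Gamma(\lambda)$. The ideal $T(\lambda)\cup\{\alpha\}$ is flat in $\alpha$ or in $\lambda$. In the latter case, $T(\alpha)$ is unbalanced, so by symmetry we may assume the former. Let $\omega=(T(\Gamma),\Gamma)$, which is balanced.

For each $\lambda'\in\Gamma$, choose a random $\alpha'\in\Gamma\setminus\{\lambda'\}$ and the corresponding cell. Its content does not depend on $\alpha'$, and the union of the chosen contents is constant on $\LL$. In some array, some value $a$ has multiplicities $c_{\lambda'}$ in the chosen cells that are not all equal. For each $\lambda'$, take the sum of $\prod(v(e')-a)^2$ over all ways of omitting $c_{\lambda'}$ entries of its chosen cell. The product of these sums pins the stabilizer of the function $\lambda'\mapsto c_{\lambda'}$. Each cell is used with probability at most $2/|\Gamma|$, and (P1) holds with $x=1/|\Gamma|$.

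\begin{lemma}
\label{lm-lead}
Each active entry $e$ has a \emph{leading atom} $\lambda(e)\in T(e)$ such that an object of $e$ is balanced if and only if it does not touch $\lambda(e)$. If $y\in T(e)$ is incomparable with $\lambda(e)$, then $T(\lambda(e))\cup T(y)$ is flat in $y$.
\end{lemma}

\begin{proof}
Let $T(\lambda)$ be a minimal unbalanced ideal, and let $B$ be an ideal in which $\lambda$ is maximal. We claim that $B$ is not flat in $\lambda$. Since $\lambda$ is the only atom of its cluster $\Gamma$ in $T(e)$, the orbit of $B$ under the stabilizer of $(T(\Gamma),\Gamma)$ is the product of $\Gamma$ and the orbit of $B\setminus\{\lambda\}$. If $B$ were flat in $\lambda$, then averaging over the second factor would show that $T(\lambda)$ is flat in $\lambda$, and hence balanced.

If $T(\lambda')$ were another minimal unbalanced ideal, then Reduction~5 would apply to $T(\lambda)\cup T(\lambda')$. So $\lambda$ is unique. The last statement follows from Reduction~5 applied to $T(\lambda)\cup T(y)$.
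\end{proof}

\subsection{Locating labels cheaply}

A leading atom $\gamma$ is \emph{prime} if no active entry touching it has its leading atom below $\gamma$. It is \emph{terminal} if every such entry $e$ has $\lambda(e)\ge\gamma$. If $\gamma$ is prime, then Lemma~\ref{lm-const} applies to $\Gamma(\gamma)$. So in every array, this cluster contains every label that $\gamma$ can have, each in proportion less than $0.001$.

A \emph{path} is a sequence of active entries $e_0,\dots,e_s$ with leading atoms $\gamma_0,\dots,\gamma_s$ such that each $e_i$ touches $\gamma_{i-1}$, and one of the following holds:
\begin{itemize}
\item $\gamma_i<\gamma_{i-1}$ (a \emph{down arc}), or
\item $\gamma_{i-1}$ is prime and incomparable with $\gamma_i$ (a \emph{side arc}).
\end{itemize}
A path can be prolonged unless $\gamma_s$ is terminal.

\begin{lemma}
\label{lm-token}
Consider a path of moderate length and an atom $y\in T(e_0)$ incomparable with $\gamma_0$. Let $\omega$ be empty, or let it be the cluster of a terminal atom $\beta$ such that all $\gamma_i\ge\beta$ and no active entry touches two translates of $\beta$.

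For any $v_0\in\LL$ and moderately many labels, there is a random polynomial at $\omega$ of moderate degree that is non-zero at $v_0$ and pins a subgroup fixing the location of each of these labels in $G_\omega\gamma_s$. It satisfies (\ref{eq-cost}), apart from an additional expected degree, in the entries of $G_\omega e_0$, that is at most a moderate multiple of $1/|\Gamma(y)|$.
\end{lemma}

\begin{proof}
Split the path into maximal runs of down arcs. If $i$ lies in a run that ends at $m$, let $\tau_i=(\gamma_m,\gamma_{m-1},\dots,\gamma_i)$. This is an unbalanced object of $e_i$, and $G_{\tau_i}\le G_\omega$. By Lemma~\ref{lm-const}, the multiset of labels on $G_\omega\tau_i$ is constant.

We show how to locate a label $a$ in $G_\omega\tau_i$, that is, to pin its location in $v_0$. It is enough to locate a union $Z$ of label classes that includes the class of $a$ and has proportion less than $0.001$. We then apply (\ref{eq-loc}) inside $Z$, and the entries used satisfy (P1) with $x=0.999$.

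Suppose that a down arc enters $i$, so $\tau_{i-1}=(\tau_i,\gamma_{i-1})$. For the entry $e_i$, the content of $\tau_i$ is an average of the contents of the $G_{\tau_i}$-translates of $\tau_{i-1}$. Hence the multiset of labels of these translates is not constant on $\LL$. Its size is constant. So when $\tau_i$ has the label $a$, some label $b$ occurs in this multiset more often than its minimum multiplicity over $\LL$. Let $Z$ consist of the translates of $\tau_i$ in which $b$ exceeds its minimum. Attaining the minimum is the non-vanishing of a sum of squares, so $Z$ has proportion less than $0.001$ by (\ref{eq-sat}). To locate $Z$, it is enough to locate $b$ in $G_\omega\tau_{i-1}$.

Otherwise, let $y'=y$ if $i=0$, and let $y'=\gamma_{i-1}$ if a side arc enters $i$. By Lemma~\ref{lm-lead}, the ideal $T(\gamma_i)\cup T(y')$ is flat in $y'$ for $e_i$. Choose one cell from each $G_{\tau_i}$-translate of the corresponding line. The union of their contents is proportional to the content of $\tau_i$, whichever cells are chosen. Let $Z$ consist of the translates of $\tau_i$ whose content is the one prescribed by $a$. It has proportion less than $0.001$ by (\ref{eq-sat}), and we can locate it as in (\ref{eq-loc}) using only the chosen cells.

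If $i=0$, we choose the cells at random. Each is used with probability at most $2/|\Gamma(y)|$. For a side arc, we first locate $t+1$ labels of the prime atom $\gamma_{i-1}$, or fewer if their classes already contain more than $t$ atoms of each cluster. Each line then contains a cell indexed by an atom of a located class, and we choose these cells. Their entries satisfy (P1) with $x=0.999$.

At each position of the path, only moderately many labels are located. This finishes the proof.
\end{proof}

\red{7} Suppose that a path of moderate length ends at a prime atom $\rho$, that $e_0$ touches $\rho$, and that $|\Gamma(\rho)|\le2|\Gamma(y)|$ for some $y\in T(e_0)$ incomparable with $\gamma_0$. Locate one label of $\rho$ by Lemma~\ref{lm-token} with $\omega$ empty. This splits every translate of $\Gamma(\rho)$, so the entries in the orbit of $e_0$ satisfy (P1) with $x=1/|\Gamma(\rho)|$.

\medskip
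Consider a side arc that leaves $\gamma$ and is followed by down arcs leading to a prime atom $\rho$. Since Reduction~7 does not apply with $y=\gamma$, we have $|\Gamma(\rho)|>2|\Gamma(\gamma)|$. It follows that every path has length $O(\ell t)$. In particular, terminal atoms exist.

\section{Tables}
\label{sect-table}

In this section, we finish the proof of Proposition~\ref{prop-main}. Fix a terminal atom $\beta$ with $|T(\beta)|$ largest. Let $\Gamma=\Gamma(\beta)$, $k=|\Gamma|$ and $\Phi=G_\Gamma$.

If a path starts with an entry touching $\beta$, then all its leading atoms are at least $\beta$. By the choice of $\beta$, the path can be prolonged to end at $\beta$. Hence no active entry touches two translates of $\beta$. The stars of the atoms of $\Gamma$ are therefore disjoint, and we call them \emph{rows}. The rows with a given label form a \emph{class}.

Suppose that a vertex of $P$ touches $\Gamma$. Let $G^*=G$, and pin the stabilizer $G'$ of the location of one label in the orbit of $\beta$ by (\ref{eq-loc}). Then (B) holds, because the stabilizer of an array preserves the labels. So we assume that no vertex of $P$ touches $\Gamma$.

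\red{8} If some label has proportion at least $1/K$, pin its location in the orbit of $\beta$ by (\ref{eq-loc}). The entries used satisfy (P1) with $x=1/K$.

\medskip
We may now assume that every class has proportion less than $1/K$. In particular, $k>K$ and $j\ge1$. The stabilizer of a class or of a single row has orbits of size at most $K^{j-1}$ on its entries. This will allow us to use induction. Each use multiplies the number of orbits of arrays by at most $q^2$.

We let $t_0$ be a moderate number, depending only on $q$, that is specified in Lemma~\ref{lm-helly}. Set $\varepsilon=1/100t_0$.

\subsection{Types and shared atoms}

Let $H_\Gamma$ be generated by the elements local at a single atom of $\Gamma$ and by the elements from Lemma~\ref{lm-lift}(i). This group is normal in $\Phi$. Consider the pairs formed by an atom of $\Gamma$ and the restriction of an array of $\LL$ to its row. A \emph{type} is an $H_\Gamma$-orbit of such pairs. Let $Q$ be the group that $\Phi$ induces on the types. The type of a row determines its label.

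Identify all rows with a fixed row by elements from Lemma~\ref{lm-lift}(i). By Lemma~\ref{lm-lift}(ii), each generator of $H_\Gamma$ then permutes the rows and acts within each row as an element local at that row. This has two consequences. First, the types of the row of $\alpha$ are the orbits of the elements local at $\alpha$. Second,
\begin{equation}
\parbox{0.85\textwidth}{if two arrays have the same multiset of types on $U\subseteq\Gamma$, then an element local at $U$ maps one to the other on these rows.}\label{eq-wreath}
\end{equation}

An atom $y$ is \emph{shared} if some active entry touches both $y$ and an atom of $\Gamma$ incomparable with $y$. Let $Y$ be the set of shared atoms. For $y\in Y$, the set $\Delta(y)=\Gamma(y)\setminus T(\Gamma)$ lies in $Y$, and $T(y)\subseteq Y\cup T(\Gamma)$.

Let $\emptyset\ne B\subseteq Y$ be such that $B\cup T(\Gamma)$ is an ideal, and suppose that some active entry touches $\beta$ and all atoms of $B$. Take a path from this entry to $\beta$, and discard the part before the first index $i$ with $B\not\subseteq T(\gamma_i)$. The first entry of the remaining path touches all atoms of $B$, and its leading atom is incomparable with some maximal atom of $B$. We call this path a \emph{source} for $B$ and that maximal atom. Taking $B=T(y)\setminus T(\Gamma)$, we see from Reduction~7 that
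\begin{equation}
|\Gamma(y)|<k/2\quad\text{for all $y\in Y$.}\label{eq-half}
\end{equation}

A subgroup $S\le\Phi$ is \emph{intact} if $S_{\Gamma(y)}$ acts fully on $\Delta(y)$ for every $y\in Y$. It is \emph{almost intact} if each $S_{\Gamma(y)}$ acts fully on an orbit that contains all but $\ell^3$ atoms of $\Delta(y)$.

We use induction in two settings. In the first, $U$ is a single atom of $\Gamma$, and $G_1$ is its stabilizer. In the second, $U$ is the union of at most $t_0+1$ classes of some array, and $G_1$ is the stabilizer of each of these classes. In both settings, $E_1$ is the union of the rows in $U$, and $P_1$ is the set of vertices that do not touch $U$. By (\ref{eq-local}), the group $H_1=(G_1)_{(P_1)}$ fixes $Y$ pointwise.

\begin{lemma}
\label{lm-protect}
Let $(G_1)_{(E_1)}\le G^*\le G_1$, and let $\Gamma^*$ be a cluster of $G^*$ touched by an entry of $E_1$ and by a vertex $x\in P_1$. If $S\le G^*$ is almost intact, then $S_{\Gamma^*}$ has an orbit containing all but $\ell^3$ atoms of $\Gamma^*$. If $S$ is intact, then $S_{\Gamma^*}$ is transitive on $\Gamma^*$.
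\end{lemma}

\begin{proof}
Let $C^*$ be the giant of $\Gamma^*$. It fixes $T(\Gamma)$ pointwise, since this set is small. We first show that it moves a shared atom. Suppose not. Then $C^*$ lies in the pointwise stabilizer $G_2$ of $Y\cup T(\Gamma)$ in $G_1$. Let $V=(G_2)_{(E_1)}$.

Form a chain from $G_2$ to $(G_2)_x$. List $T(x)\setminus T(\Gamma)$ in a linear extension. For each atom $\alpha$ in turn, stabilize its cluster and then $\alpha$, and finally stabilize $x$. The links for the clusters and for $x$ are tame, and the links for shared atoms are trivial.

We claim that on each other link, the part of $V$ that fixes the earlier objects is transitive. If $\alpha\in\Gamma$, then $\alpha\notin U$, and the claim follows from Lemma~\ref{lm-lift}(i) and (\ref{eq-local}). Otherwise, $\Gamma(\alpha)$ contains no shared atom, and its atoms are not above any atom of $U$. So the entries of $E_1$ touch $\Gamma(\alpha)$ only inside $T(\Gamma)$. The claim follows by using the group $C_T$ of this cluster, where $T$ consists of its atoms that lie in $T(\Gamma)$ or were listed earlier.

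Thus $G_2$ acts tamely on the cosets of $V(G_2)_x$, and so $C^*\le VG^*_x$. The normal subgroup $G^*_{(E_1)}$ of $G^*$ does not contain $C^*$, so it acts trivially on $\Gamma^*$. It contains $V$. Hence $G^*_x$ contains elements inducing all of $\Alt(\Gamma^*)$, which is impossible as $x$ touches $\Gamma^*$.

Let $y$ be a minimal shared atom moved by $C^*$. Then $C^*$ fixes $T(\Gamma(y))$ pointwise, and so it stabilizes $\Gamma(y)$ by Lemma~\ref{lm-support}(iii). The group $G^*_{\Gamma(y)}$ contains $S_{\Gamma(y)}$, so it acts fully on an orbit $\Delta'$ that misses at most $\ell^3$ atoms of $\Delta(y)$. Its subnormal subgroup $C^*$ must induce $\Alt(\Delta')$. By (G4), the group $G^*_{\Gamma(y)}$ normalizes $C^*$ and acts on $\Gamma^*$ as on $\Delta'$. Both statements follow.
\end{proof}

\red{9} Suppose that for some array $v$ and at most $t_0+1$ classes, the stabilizer $S\le G_1$ of the restriction of $v$ to their rows is not intact. Apply induction to $G_1$, $E_1$, $P_1$ and the arrays with these classes at these locations. In case (A), the indicator of $H_1v$ pins $H_1S$. In case (B), a polynomial pins $H_1G'$, and $G'$ is not intact by Lemma~\ref{lm-protect}. In both cases, we pin a subgroup of $G_1$ that is not intact.

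Let $N\le G_1$ be the stabilizer of all orbits of this subgroup on tuples of at most $t+6$ atoms. By (G5), $N$ is not intact. Symmetrize the polynomial over $N$. Multiply it by the polynomial of Lemma~\ref{lm-token} that locates the classes, with $\omega=\Gamma$ and with $v_0$ chosen so that the product is non-zero. The entries of $E_1$ satisfy (P1) with $x=0.999$. It remains to choose the path so that its first entries make progress.

Suppose that $N$ is intransitive on the $\Phi$-orbit of an ordered set $B$, where $B\cup T(\Gamma)$ is an ideal and $B\subseteq T(y)\cap Y$ for some $y\in Y$. Take $B$ minimal, and take a source for $B$ and a maximal atom $y'$ of $B$. The group $N$ is transitive on the orbit of $B\setminus\{y'\}$. So for every $\Phi$-translate of $B$, the stabilizer of $B\setminus\{y'\}$ in $N$ has a smaller orbit on $y'$ than its stabilizer in $\Phi$. Either the orbit of $\Gamma(y')$ is smaller, which gives (P3), or (P1) holds with $x=1/|\Gamma(y')|$. This pays for the additional degree in Lemma~\ref{lm-token}.

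If there is no such $B$, then $N$ is transitive on the $\Phi$-orbit of each shared atom. Choose $y$ such that $N_{\Gamma(y)}$ does not act fully on $\Delta(y)$. This action is transitive, so $N_{\Gamma(y)}$ is broken on $\Gamma(y)$, and the same holds for all $\Phi$-translates of $y$. We use a source for $y$, and its first entries satisfy (P2).

\begin{lemma}
\label{lm-types}
On the rows with a given label, every function of the type is a polynomial of degree at most $D_{j-1}$ in the entries of the row. For any $t_0+1$ labels, the multisets of types with these labels in any two arrays of $\LL$ lie in the same $Q$-orbit.
\end{lemma}

\begin{proof}
Apply induction to a single row and all its restrictions with the given label. The stabilizer of such a restriction contains a subgroup of index at most $k$ in the stabilizer of its class. The latter is intact, so the former is almost intact by (G2). Lemma~\ref{lm-protect} now excludes (B), and (A) is the first statement.

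By summing over the locations of a class, we see that every function of its multiset of types is a polynomial at $\Gamma$. Its degree exceeds $D_{j-1}$ by a moderate amount. The second statement now follows from (\ref{eq-sat}).
\end{proof}

By averaging over the elements local at the row, we can assume that these polynomials are functions of the type on rows of every label.

\subsection{Sorting the rows}

Fix $v_0\in\LL$. In this subsection and the next, we identify the rows of $v_0$ with their types. For a set $J$ of labels, let $N(J)\le Q$ be the stabilizer of the multiset of rows with labels in $J$. Let $p_J$ be the indicator that an array has the same multiset of types with these labels.

Let $|J|\le t_0$. A \emph{sorting function} for $J$ is an $N(J)$-equivariant function $\sigma$ on types, whose values have an $N(J)$-invariant real \emph{size}, with the following property. For each row $z_0$, there is a polynomial function of the type whose degree is a moderate multiple of $D_{j-1}$ and which is non-zero at $z_0$. If it is non-zero at an $N(J)$-translate $z$ of a row, then either $\sigma(z)=\sigma(z_0)$, or $\sigma(z)$ has a smaller size than $\sigma(z_0)$.

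Let $p_\sigma$ be the product of $p_J$ and these polynomials, each applied to its own row. By Lemma~\ref{lm-types}, if $p_J(v)\ne0$, then each class of $v$ is an $N(J)$-translate of the corresponding class of $v_0$. So the total size is the same for $v$ and $v_0$. Hence $p_\sigma(v)\ne0$ implies that $\sigma$ takes the same value on each row of $v$ as on that row of $v_0$.

\red{10a} Suppose that a sorting function takes no value on more than $(1-\varepsilon)k$ rows. Let $N$ consist of the elements of $\Phi$ that map into $N(J)$ and preserve the assignment of values of $\sigma$ to $\Gamma$.

We claim that $N$ does not act fully on an orbit of size more than $(1-\varepsilon)k$. On such an orbit, $\sigma$ would be constant or injective, and it is not constant. So $Q$ would have a section $A_m$ with $m>k/2$. However, the giants of $\Phi$ belonging to $\Gamma$ and to the clusters above its atoms lie in $H_\Gamma$. Every other giant of $\Phi$ fixes all rows, unless it belongs to a cluster of shared atoms. This contradicts (\ref{eq-half}).

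Symmetrize $p_\sigma$ over the stabilizer in $\Phi$ of all $N$-orbits on $\Gamma^6$. By (G5), each entry in the star of $\Gamma$ satisfies (P1) with $x=\varepsilon$, or it satisfies (P2).

\medskip
We may thus assume that each sorting function is constant on more than $(1-\varepsilon)k$ rows. We need two sorting functions. The near-orthogonality argument for the second is similar to that used for the hidden subgroup problem in~\cite{EHK}.

For $L'\trianglelefteq L\le Q$ and a type $z$, let $A(z)$ be the kernel of the action of $L$ on the $L'$-orbits inside $Lz$.

\begin{lemma}
\label{lm-sort}
Let $|J|\le t_0$.
\begin{itemize}
\item[(i)] Let $L'$ and $L$ be normalized by $N(J)$. Suppose that for at least $0.99k$ rows $z$, the group $A(z)$ has at most $k^{t_0}$ conjugates under $N(J)$. Then there is a group $A$ such that $A(z)=A$ for at least $0.98k$ rows, and $A(z)\ge A$ for all but $\varepsilon k$ rows.
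\item[(ii)] Let $\sigma(z)$ be the stabilizer of $z$ in $N(J)$ if it has index at most $k^{t_0}$, and $\infty$ otherwise. Then $\sigma$ is a sorting function.
\end{itemize}
\end{lemma}

\begin{proof}
For a row $z_0$, let $f$ be the polynomial from Lemma~\ref{lm-types} that is the indicator of $z_0$ among the types with its label.

(i) Let $\FF$ consist of the $N(J)$-conjugates of the groups $A(z)$ of those rows. Then $\log|\FF|$ is moderate. Let $\sigma(z)=\{B\in\FF:B\le A(z)\}$, with the cardinality as its size.

Define $F_z(g)=\sum_{n\in L'}f(ngz)$ for $g\in L$. This function is left-invariant under $A(z)$. The function $F_{z_0}$ generates the permutation module of $L$ on the $L'$-orbits in $Lz_0$. A group $B\in\FF\setminus\sigma(z_0)$ is normal in $L$ and acts non-trivially on these orbits, so it fixes none of them. Hence its averaging operator $P_B$ has trace at most half the dimension.

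The operators $P_B$ are central, so some common eigenvector is killed by at least half of them. The product of the operators $1-P_B$ over this half does not kill $F_{z_0}$. It kills $F_z$ whenever one of these groups $B$ lies in $A(z)$. Take a coordinate of the result that is non-zero for $z_0$, and repeat with the remaining groups. The product of these $O(\log|\FF|)$ coordinates shows that $\sigma$ is a sorting function.

So $\sigma$ is constant on more than $(1-\varepsilon)k$ rows. At least $0.98k$ of them have $A(z)\in\FF$, and then $A(z)$ is the largest member of $\sigma(z)$.

(ii) The size of a subgroup is its order, and the size of $\infty$ is zero. Write $N=N(J)$, and let $A$ be the stabilizer of $z_0$ in $N$. The function $F_z(g)=f(gz)$ on $N$ is right-invariant under the stabilizer of $z$, and $F_{z_0}$ is the indicator of $A$. Let $B_1,\dots,B_m$ be the finite values of $\sigma$ on translates of rows that differ from $A$ and have order at least $|A|$. We have $m\le k^{t_0+1}$. Set $B_0=A$.

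Let $P_i$ be the $d$-th tensor power of the orthogonal projection onto the right-$B_i$-invariant functions, where $2^d>(m+1)^2$ and $d$ is moderate. For $i\ne i'$,
\[\operatorname{tr}P_iP_{i'}=\left(\frac{|N|\,|B_i\cap B_{i'}|}{|B_i|\,|B_{i'}|}\right)^d\le2^{-d}\operatorname{tr}P_0.\]
Hence $S=P_0+\dots+P_m$ satisfies
\[\operatorname{rank}S\ge2\operatorname{tr}S-\operatorname{tr}S^2>\sum_{i\ge1}\operatorname{tr}P_i.\]
So the image of $P_0$ is not contained in the sum of the other images. All the images are invariant under left translations by $N^d$, and the translates of $F_{z_0}^{\otimes d}$ span the image of $P_0$. Thus some linear functional vanishes on the other images but not on $F_{z_0}^{\otimes d}$. Applied to $F_z^{\otimes d}$, it is the required polynomial.
\end{proof}

\subsection{Few classes suffice}

Let $\CC_h$ be the class of sections of direct products of groups of order at most $2^h$. It is closed under subgroups, quotients and finite direct products.

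The levels of the forest preserved by $\Phi$ give a normal series of $\Phi$ of length at most $\ell$. Each factor is a subdirect product of normal subgroups of local groups. Split each factor by intersecting it with the product of the socles $A_m^r$, $m\ge\kappa$, from (G1). The upper part lies in $\CC_{h_0}$, and the lower part is a direct product of large alternating groups.

Passing to $Q$, we get a normal series with at most $2\ell$ factors. Each factor either lies in $\CC_{h_0}$ or is a \emph{shared factor}. The latter means a direct product of groups $\Alt(\Delta(y))$ with $y\in Y$. This follows from the description of the giants of $\Phi$ in Reduction~10a.

\begin{lemma}
\label{lm-helly}
For a suitable moderate $t_0$, there is a set $J$ of at most $t_0$ labels such that all but $0.01k$ rows have $N(J)$-orbits of size at most $k^{t_0}$.
\end{lemma}

\begin{proof}
Call a normal subgroup $V$ of $N(I)$ \emph{$s$-reachable from $I$} if the following holds. For every $J\supseteq I$ with $|J|+s\le t_0$, there is $J'\supseteq J$ with $|J'|\le|J|+s$ such that, for all but $s\varepsilon k$ rows $z$, the orbit $N(J')z$ is covered by $k^s$ orbits of $V\cap N(J)$.

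The group $Q$ is $0$-reachable from $\emptyset$. We show that the trivial group is $s$-reachable from $\emptyset$ for a moderate $s$ independent of $t_0$, and we set $t_0=s$.

Let $V$ be $s$-reachable from $I$, and let $J$ be as in the definition. Let $L'$ be any group normalized by $N(J)$, and let $L=(V\cap N(J))L'$. The group $A(z)$ is constant on the orbits of $V\cap N(J)$. So Lemma~\ref{lm-sort}(i), applied with $J'$, yields a group $A$ for $L'$ and $L$. The set $J'$ serves only to show that $A$ exists, and it is not kept.

Let $V'\le V$ be normal in $N(I)$. To show that $V'$ is $(s+c)$-reachable, it is enough to find, for each $J$, a set $J_1\supseteq J$ with at most $c$ further labels such that
\begin{equation}
\parbox{0.85\textwidth}{for all but $c\varepsilon k$ rows $z$, the orbit $(V\cap N(J_1))z$ is covered by $k^c$ orbits of $L'=V'\cap N(J)$.}\label{eq-cover}
\end{equation}
Indeed, we can then apply the reachability of $V$ at $J_1$. Translates of $L'$-orbits by $N(J)$ are again $L'$-orbits.

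\emph{Abelian factors.} Let $V/V'$ be abelian. Choose a row $z_0$ with $A(z_0)=A$, and let $J_1$ be obtained by adding its label to $J$. The $N(J_1)$-orbit of $z_0$ has size at most $k$. Since $L/L'$ is abelian, $A$ contains the stabilizer of $z_0$ in $L$. So a subgroup of index at most $k$ in $V\cap N(J_1)$ lies in $A$. This gives (\ref{eq-cover}) with $c=1$.

\emph{Non-abelian factors.} Let $V/V'$ be either a direct product of non-abelian simple groups of order at most $2^h$, or a shared factor. For $J_i\supseteq J$, let $B_i=(V\cap N(J_i))L'/L'$, which is a subgroup of this product.

In the first case, $B_i=F_i\times R_i$, where $F_i$ is a product of strips of order more than $2^{h-1}$ and $R_i\in\CC_{h-1}$. Indeed, a projection of order more than $2^{h-1}$ is the whole simple group. The projection of $B_i$ to these coordinates has no common quotient with its projection to the other coordinates.

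In the second case, each projection of $B_i$ is normalized by the image of $S_{\Gamma(y)}$ for an intact group $S$, as long as $|J_i|\le t_0+1$. So it is trivial or the whole simple group, and $B_i=F_i$ is a product of strips.

Start with $J_0=J$. Let $A_i$ be the group given by Lemma~\ref{lm-sort}(i) for $L'$ and $(V\cap N(J_i))L'$. Obtain $J_{i+1}$ by adding the label of a row $z_i$ whose kernel is $A_i$. Call a strip of $F_i$ \emph{live} if it does not lie in $A_i/L'$, and let $n_i$ be the number of live strips.

Each strip of $F_{i+1}$ is a diagonal of some strips of $F_i$, and distinct strips use disjoint sets. Some row has kernel $A_{i+1}$ in round $i+1$ and a kernel containing $A_i$ in round $i$. Hence each live strip of $F_{i+1}$ uses a live strip of $F_i$.

Consider the live strips of $F_i$ that are the only live constituent of some strip of $F_{i+1}$. Their product moves $L'z_i$ in an orbit of size at most $k$. It acts faithfully on this orbit, since each strip is normal in $B_i$. There are at most $2\log k$ such strips. To see this, add them one at a time. At most $\log k$ of them enlarge the orbit, and the product of these is transitive. The others centralize it, so their product acts semiregularly.

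Thus $n_{i+1}\le n_i/2+2\log k$. For $r=\lceil2\ell\rceil+2$, we get $n_r\le5\log k$. For all but $\varepsilon k$ rows, the strips of $F_r$ that are not live act trivially on the relevant $L'$-orbits.

In the second case, we keep adding a label while this shrinks the projection of the current group to the live strips of $F_r$. This projection is a product of strips, so it happens at most $5\log k$ times. At the end, the label of a row $z$ can be added without changing the projection. So for all but $\varepsilon k$ rows, the orbit of $L'z$ has size at most $k$. This gives (\ref{eq-cover}) with $c=O(\ell)$.

In the first case, let $V''$ be the preimage of $F_r$ in $V\cap N(J_r)$. It is normal in $N(J_r)$, and the quotient lies in $\CC_{h-1}$. For all but $\varepsilon k$ rows, $V''z$ is covered by $2^{hn_r}\le k^{5h}$ orbits of $L'$. Suppose that factors in $\CC_{h-1}$ increase $s$ by at most $c(h-1)$. Then $V''$ is $(s+c(h-1))$-reachable from $J_r$. It follows that $V'$ is $(s+c(h-1)+O(\ell+h))$-reachable from $I$.

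\emph{Factors in $\CC_h$.} Let $B\in\CC_h$. Let $B'$ be its smallest normal subgroup with quotient in $\CC_{h/2}$, and let $B''$ be the intersection of the maximal normal subgroups of $B'$. Then $B'/B''$ is a direct product of simple groups of order at most $2^h$.

We claim that $B''\in\CC_{h/2}$. Both subgroups commute with taking quotients, so we may assume that $B$ is a subdirect product of groups $T_b$ of order at most $2^h$. Each $T_b$ has a chief or trivial factor $T_b'/T_b''$ such that both $T_b/T_b'$ and $T''_b$ have order at most $2^{h/2}$. Then $B'\le\prod T_b'$, and its image in each $T_b'/T_b''$ is trivial or everything. So $B''\le\prod T_b''$, as claimed.

These subgroups are characteristic, and so are the abelian and non-abelian parts of $B'/B''$. By induction on $h$, a factor in $\CC_h$ therefore increases $s$ by at most $c(h)$, where $c(h)=0$ for $h<1$ and
\[c(h)\le2c(h/2)+c(h-1)+O(\ell+h).\]
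Hence $c(h_0)\le\ell\cdot2^{O(\log^2h_0)}$, which is moderate. Applying this to the at most $2\ell$ factors of $Q$ finishes the proof.
\end{proof}

\red{10b} Take $J$ from Lemma~\ref{lm-helly} and $\sigma$ from Lemma~\ref{lm-sort}(ii). More than $(1-\varepsilon)k$ rows have the same value $A$ of $\sigma$, and $A\ne\infty$. Let $U\subseteq\Gamma$ be the set of these rows.

Consider the arrays with $p_\sigma\ne0$. If two of them differ by $g\in\Phi$, then $g$ maps into $N(J)$ and preserves $U$. The types on $U$ are fixed by $A$. So within one $\Phi$-orbit, there are at most $k^{t_0}$ possibilities for the multiset of types on $U$. The logarithm of the total number of possibilities is thus moderate.

While at least two possibilities remain, choose a label in which they differ. Multiply $p_\sigma$ by the indicator of a least frequent outcome for the multiset of types with this label and with $\sigma=A$. This at least halves the number of possibilities. At the end, the polynomial is non-zero only for one multiset of types on $U$. Symmetrize it over the stabilizer $N$ in $\Phi$ of the set $U$ and this multiset.

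Apply the local construction, and let $E''$ be the union of the rows in the translates of $U$ indexed by $\Sigma(v_1)$. Set $E'=E\setminus E''$. Let $\LL'$ consist of the arrays for which the product polynomial is non-zero and which agree with $v_1$ on $E''$. Let $G'$ be the stabilizer in $G$ of the set $E''$ and the restriction of $v_1$ to it. This group is closed, and it stabilizes $\Sigma(v_1)$. So we obtain a state.

By (\ref{eq-wreath}), each array for which the polynomial is non-zero is mapped into $\LL'$ by a product of elements local at the translates of $U$. These elements fix $P$ and the entries of $E'$. The entries of $E'$ that occur in the polynomial lie in rows outside the translates of $U$, so they satisfy (P1) with $x=1-\varepsilon$. Hence this is a reduction.

\medskip
We have shown that every state with an active entry admits a reduction or leads to (B). This completes the proof of Proposition~\ref{prop-main}. \qed

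\begin{theorem}
\label{thm-sep}
Let $G\le\Sym(X)$ be closed, for example $G=\Sym(X)$. Any two arrays on $X^2$ in different $G$-orbits are separated by a $G$-invariant polynomial whose degree in each variable is $2^{O((\log q)^{5/6}\log\log q)}$.
\end{theorem}

\begin{proof}
If the arrays have different multisets of values, use an elementary symmetric polynomial. Otherwise, apply Proposition~\ref{prop-main} to their two orbits with $j=j_0$ and $P=\emptyset$. Case (B) is impossible, so the indicator of one orbit is a polynomial of degree at most $D_{j_0}$. Average it over $G$. Since $j_0=O(\ell^{1/6})$, we have $D_{j_0}\le K(2\mu)^{j_0+1}=2^{O(\ell^{5/6}\log\ell)}$.
\end{proof}

The assumption on $G$ cannot be dropped. Consider two diagonal arrays with distinct diagonal values that differ by a transposition. To separate them under $\Alt(X)$, one needs a non-zero alternating polynomial in the diagonal, and it has degree at least $q-1$.

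\section{Step kernels}
\label{sect-step}

In this section, we derive the main result from Theorem~\ref{thm-sep}. Let $W$ be a kernel, and let $\mathcal S=(S_1,\dots,S_n)$ be a sequence of subsets of $\{1,\dots,n-1\}$. For $x\in[0,1]^n$ and $y\in[0,1]^{n-1}$, set
\[\delta_{\mathcal S}(x,y)=\det\Big(\prod_{i\in S_a}W(x_b,y_i)\Big)_{a,b=1}^n.\]
Each factor $W(x_b,y_i)$ occurs at most once in each term. The next lemma is a version of a known fact on Hadamard extensions~\cite{CM,GS}.

\begin{lemma}
\label{lm-hadamard}
Suppose that any two of the functions $W(x_1,\cdot),\dots,W(x_n,\cdot)$ differ on a set of positive measure. Then for some $\mathcal S$, the function $\delta_{\mathcal S}(x,\cdot)$ is non-zero on a set of positive measure.
\end{lemma}

\begin{proof}
Let $V_i\subseteq\RR^n$ be spanned by the coordinatewise products of subsets of the vectors $(W(x_b,y_m))_b$, $m\le i$. It contains the all-one vector. If $V_i$ is invariant under multiplication by $(W(x_b,y))_b$ for almost all $y$, then it contains an algebra that separates the coordinates, so $V_i=\RR^n$. Otherwise, $\dim V_{i+1}>\dim V_i$ for a set of $y_{i+1}$ of positive measure. Hence $V_{n-1}=\RR^n$ with positive probability.
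\end{proof}

\begin{theorem}
\label{thm-main}
Every kernel with $q$ steps is forced by the graphs with at most $q\cdot2^{O((\log q)^{5/6}\log\log q)}$ vertices.
\end{theorem}

\begin{proof}
Let $W$ have $q$ steps, and let $W'$ have the same densities of graphs of this order. We first show that $W'$ has $q$ steps. The integral of
\[\delta_{\mathcal S}(x,y)\,\delta_{\mathcal S}(x,y')\,\delta_{\mathcal S}(x',y)\,\delta_{\mathcal S}(x',y')\]
is a linear combination of densities of simple graphs with fewer than $4n$ vertices. It vanishes if and only if $\delta_{\mathcal S}=0$ almost everywhere. By Lemma~\ref{lm-hadamard}, this happens for all $\mathcal S$ if and only if the kernel has fewer than $n$ steps. The cases $n=q$ and $n=q+1$ show that $W'$ has exactly $q$ steps.

Consider either kernel, with parts of sizes $w_1,\dots,w_q$ and values $m_{ab}$ between them. For $x,x'\in[0,1]^q$, let
\[\Pi(x,x')=\sum_{\mathcal S}\int\delta_{\mathcal S}(x,y)\,\delta_{\mathcal S}(x',y)\,dy.\]
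This is zero unless both $x$ and $x'$ meet every part. In that case, it equals a constant $c$ times the signs of the two orderings of the parts. By Lemma~\ref{lm-hadamard}, $c>0$.

For each of the $\lceil\log q\rceil$ binary positions $b$, obtain $(x^b,x'^b)$ from $(x,x')$ by exchanging the coordinates whose index has the digit one in position $b$. Set
\[\Lambda(x,x')=\Pi(x,x')\prod_b\Pi(x^b,x'^b).\]
If this is non-zero, then the permutation relating the parts of $x$ and $x'$ preserves every binary digit. So $\Lambda$ is non-zero exactly when $x$ meets every part and $x_i'$ lies in the same part as $x_i$ for all $i$. Its value is then a positive constant. If $x$ and $x'$ are disjoint tuples of variables, then $\Lambda$ is a linear combination of densities of simple rooted graphs. These graphs have $O(q\log q)$ further vertices and no edges between the roots.

Let $d$ be the degree from Theorem~\ref{thm-sep}. Take disjoint tuples $x^0,\dots,x^{2d}$ and the product of $\Lambda(x^0,x^i)$ over $i\ge1$. For sets $I_1,\dots,I_d\subseteq\{1,\dots,q\}$, let $z^i$ be obtained from $x^1$ by replacing the coordinates in $I_i$ with new variables, and multiply by each $\Lambda(x^0,z^i)$. Finally, add a simple graph on the variables of $x^0,\dots,x^{2d}$, and integrate.

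The result is a linear combination of densities of simple graphs with $O(dq\log q)$ vertices. Divide it by the corresponding positive integral in which all sets $I_i$ and the added graph are empty. The quotient is the average, over all orderings of the parts, of a monomial in the numbers $w_a$ and $m_{ab}$. We can obtain in this way every monomial that has degree at most $d$ in each $w_a$ and $m_{aa}$, and at most $2d$ in each $m_{ab}$ with $a\ne b$. All these averages agree for $W$ and $W'$.

Associate with each kernel the array with the values $m_{ab}$ off the diagonal and $m_{aa}+\theta w_a$ on the diagonal. We choose $\theta$ so that, among the parts of both kernels, the diagonal value determines $m_{aa}$ and $w_a$. All $\Sym(X)$-invariant polynomials of degree at most $d$ agree on the two arrays. By Theorem~\ref{thm-sep}, the arrays lie in the same orbit. So $W$ and $W'$ have the same part sizes and values up to reordering the parts.
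\end{proof}

The matching lower bound on the exponent follows from the perturbation argument that Glebov, Grzesik, Klimo\v{s}ov\'a and Kr\'al'~\cite{GGKK} used for infinite unions of cliques.

\begin{proposition}
\label{prop-lower}
For every $q\ge2$, some graphon with $q$ steps is not forced by the graphs with at most $q-1$ vertices.
\end{proposition}

\begin{proof}
Take $q$ disjoint cliques with distinct sizes $w_1,\dots,w_q$. The density of a connected graph with $i$ vertices is $\sum_aw_a^i$, and densities are multiplicative over components. The Jacobian of the first $q-1$ power sums with respect to $w_1,\dots,w_{q-1}$ is a non-zero multiple of a Vandermonde determinant. By the Implicit Function Theorem, we can change the sizes slightly while keeping these power sums fixed. The multiset of sizes changes, so the $q$-th power sum changes.
\end{proof}

\section{Conclusion}

We have shown that the number of vertices needed to force a graphon with $q$ steps is $q^{1+o(1)}$ in the worst case. Our argument does not determine the lower-order factor. It loses a moderate factor at each level of the induction, and we did not optimize the exponent $5/6$.

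\begin{problem}
Is every graphon with $q$ steps forced by the graphs with at most $q(\log q)^{O(1)}$ vertices?
\end{problem}

By the proof of Theorem~\ref{thm-main}, a positive answer would follow from a polylogarithmic bound in Theorem~\ref{thm-sep} for the symmetric group. Neither theorem mentions simple groups in this case, which suggests the following question.

\begin{problem}
Can Theorem~\ref{thm-main} be proved without the classification of finite simple groups?
\end{problem}

\end{document}
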